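\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ixp}{\operatorname{ixp}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cla}{{\mathbf P}_0}
\newcommand{\clac}{\widehat{\mathbf P}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\tl}{\tilde}

\begin{document}

\title[Jordan domains and parabolic renormalization]{Jordan domains and parabolic renormalization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

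\maketitle

\section{Introduction}

H.~Inou and M.~Shishikura \cite{IS} found a fixed point $f_*$ of the parabolic renormalization operator $\cP$ which attracts the orbit of $f_0(z)=z+z^2$. To describe $f_*$ globally, O.~Lanford and M.~Yampolsky \cite{LY} introduced a class $\cla$ of maps which have a prescribed covering structure and whose maximal domain of analyticity is a Jordan domain. Their main result is that
$$\cP(\cla)\subset\cla\quad\text{and}\quad f_*\in\cla.$$
We give a short proof of both statements (Theorem~\ref{th:invariance} and Corollary~\ref{cor:fstar}).

The difficult step is to show that the immediate parabolic basin of a map in $\cla$ is a Jordan domain. The basin reaches the natural boundary of the map, and the parabolic point is an asymptotic value. In \cite{LY} this is handled by analyzing the Julia set of $f_0$, tracing curves through its Fatou crescents, and using these curves to build two cuts, a trapping domain and a puzzle.

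We need none of these constructions. The logarithm of the basin is disjoint from its own translates, which keeps it in a vertical strip. With this bound, the Schwarz Lemma shows that the Riemann map of the basin is continuous up to the boundary, and the Maximum Principle shows that it is injective there. The argument takes up \S\ref{sec:structure} and \S\ref{sec:jordan}. It applies to every bounded domain with locally connected boundary, without the accessibility hypothesis used in \cite{LY}.

The preprint \cite{LY} deduces $f_*\in\cla$ from the compactness of normalized Riemann maps. A limit of Riemann maps of Jordan domains need not have a Jordan image, so a further argument is required. We supply it in \S\ref{sec:fixed}.

Sections 2 and 3 contain known facts. The invariance of the covering structure is due to Shishikura \cite{Sh}, and the model for the basin goes back to Douady and Hubbard \cite[Expos\'e IX]{DH}. Generalizations appear in \cite{Ch,CL,CR}. We prove what we need, so that no result of \cite{LY} is used. From \cite{LY} we borrow the Koebe function as a model, the separate treatment of the preimages of the parabolic point, and the self-similarity $\nu$ of \S\ref{sec:fixed}, which is used there for computation. Hyperbolic contraction and the Maximum Principle are the classical tools for polynomial basins \cite{DH,Mil}, and the logarithmic coordinate is that of Eremenko and Lyubich \cite{EL}. Lemma~\ref{lem:trap} is a qualitative form of a contraction estimate of Ch\'eritat \cite{Ch}. Recently Dudko, Lim and Lyubich \cite{DLL} showed by other methods that immediate parabolic basins are bounded throughout the attractor of neutral renormalization.

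\section{Local theory}

Write $\ixp(w)=e^{2\pi iw}$. Let $f(z)=z+az^2+\cdots$ with $a\neq0$, and let $B_f$ be the immediate basin of $0$. We take the following standard facts from \cite[\S10]{Mil} and \cite{Sh}.

\begin{itemize}
\item[(F1)] The attracting Fatou coordinate $\phi_f:B_f\to\CC$ satisfies $\phi_f\circ f=\phi_f+1$ and maps an attracting petal conformally onto a right half-plane. It identifies the space of grand orbits in $B_f$ with $\CC/\ZZ$. Hence a conformal conjugacy between immediate basins preserves it up to an additive constant.

\item[(F2)] The inverse $\Psi_f$ of the repelling Fatou coordinate is univalent on a left half-plane, where $\Psi_f(w)\sim-1/(aw)$. We extend it as far as possible by $\Psi_f(w+1)=f(\Psi_f(w))$. Every backward orbit $(z_n)_{n\geq0}$ in $\CC^*$ which tends to $0$ has the form $z_n=\Psi_f(w-n)$ for a unique $w$.

\item[(F3)] If $|\Im w|$ is large, then $\Psi_f(w)$ is defined and lies in $B_f$. As $\Im w\to\pm\infty$, we have uniformly
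$$\Psi_f(w)\to0\quad\text{and}\quad H_f(w):=\phi_f(\Psi_f(w))=w+c_\pm+o(1).$$
\end{itemize}
If $a=0$ and $f$ is not the identity, there are at least two attracting directions, each with a petal as in (F1).

In (F2), $w=\Psi_f^{-1}(z_n)+n$ for large $n$. So if the backward orbit depends continuously or analytically on a parameter, and tends to $0$ locally uniformly, then $w$ depends on the parameter in the same way.

\begin{lem}\label{lem:back}
Let $\sigma_n$, $n\geq 0$, be analytic maps from a domain $U$ to a hyperbolic subdomain of $\CC^*$, with $f\circ\sigma_{n+1}=\sigma_n$. Suppose $\sigma_n\to0$ at one point. Then $\sigma_n\to0$ locally uniformly, and $\sigma_n=\Psi_f(\theta-n)$ for a unique analytic $\theta:U\to\CC$.
\end{lem}

\begin{proof}
The family is normal by Montel's Theorem, and its limits vanish identically by Hurwitz's Theorem. Now apply (F2).
\end{proof}

By (F3), the equation $h_f\circ\ixp=\ixp\circ H_f$ defines a germ $h_f$ with a simple zero at the origin. The map $f$ is {\it renormalizable} if $h_f''(0)\neq0$. In that case the additive constants in the Fatou coordinates can be chosen so that $h_f(z)=z+z^2+\cdots$, and this germ is $\cP(f)$.

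\section{Global theory}

\subsection{The model}
The parabolic basin of the Koebe function $K(z)=z/(1-z)^2$ is $\CC\setminus[0,\infty)$. The substitution $z=\zeta^{-2}$ turns it into the upper half-plane $\HH$, and turns $K$ into
$$T(\zeta)=\zeta-1/\zeta.$$
We list some elementary properties of $T$.

\begin{itemize}
\item[(T1)] We have $T(-1/\zeta)=T(\zeta)$. The critical point in $\HH$ is $i$, its image is $2i$, and the ray $i[2,\infty)$ is mapped into itself. Each quadrant $\HH\cap\{\pm\Re\zeta>0\}$ is mapped conformally onto $S=\HH\setminus i[2,\infty)$. The inverse branches $T_\pm$ extend analytically across $\RR$.

\item[(T2)] Every $x\in\RR$ equals $T_+^n(x')$ or $T_-^n(x')$ for some $x'\in(-1,1)$ and $n\geq0$, because $T$ is odd and $0\leq T(x)<x$ for $x\geq1$. So a real orbit either hits $0$ or visits $(-1,1)$ infinitely often.

\item[(T3)] The Julia set of $T$ is $\RR\cup\{\infty\}$. Hence the iterated preimages of $0$, and those of $i$, accumulate at every real point.
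\end{itemize}

Put $\phi_T(\zeta)=\phi_K(\zeta^{-2})$, normalized by $\phi_T(i)=0$. By symmetry, $\phi_T$ is real on the imaginary axis. Choose $\Psi_K$ real-symmetric. Since $[0,\infty]$ is completely invariant under $K$, we have $\Psi_K^{-1}([0,\infty])=\RR$. So we can define $\Psi_T:\HH\to\HH$ by $\Psi_T^{-2}=\Psi_K$. Fix a left half-plane $L$ on which $\Psi_T$ extends to a univalent real-symmetric map with negative real part. On $L\cap\overline\HH$ we have
$$\Psi_T(u-1)=T_-(\Psi_T(u)).$$
The map $H_K=\phi_T\circ\Psi_T$ is defined on all of $\HH$. Thus $h_K$ extends to an analytic map $\bk:\DD\to\CC$ whose only zero is the origin.

Recall that an analytic map is a {\it branched covering} if every point of the target has a disk neighborhood onto which each component of the preimage is mapped properly.

\begin{prop}\label{prop:model}
{\rm(a)} The map $\bk:\DD\setminus\{0\}\to\CC^*$ is a branched covering. Its critical points are simple, have image $1$, and accumulate at every point of $\partial\DD$.

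{\rm(b)} Let $C_1\supset C_2\supset\cdots$ be non-empty connected subsets of $\DD$, bounded away from $0$, with $\sup_{C_n}|\bk|\to0$. Then $\bigcap\overline{C_n}$ is a single point of $\partial\DD$.
\end{prop}

\begin{proof}
(a) Let $U$ be a disk of diameter less than $1$, and let $u\in\HH$ satisfy $H_K(u)\in U$. For $n\in\ZZ$ let $U_n$ be the component of $\phi_K^{-1}(U+n)$ containing $\Psi_K(u+n)$. For large $n$ it lies in the attracting petal, and $\phi_K:U_n\to U+n$ is conformal. Each $U_n$ is a component of $K^{-1}(U_{n+1})$. So all $U_n$ are simply connected, and $K:U_n\to U_{n+1}$ is conformal unless $U_n$ contains the critical point $-1$. The latter forces $-n\in U$, and so happens at most once.

Take $n$ very negative and apply Lemma~\ref{lem:back} to the inverse branches $U_n\to U_{n-j}$, $j\geq0$. It gives a right inverse of $\Psi_K$ on $U_n$ which takes the value $u+n$. Hence $\Psi_K(\,\cdot+n)$ maps the component of $H_K^{-1}(U)$ containing $u$ conformally onto $U_n$. So $H_K$ maps this component onto $U$ either conformally, or properly with degree $2$ and an integer critical value. The critical points accumulate everywhere on $\partial\DD$ by (T3).

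(b) The intersection is a continuum. It lies in $\partial\DD$, since $\bk$ vanishes only at $0$. The function $\phi_T$ is real on all iterated preimages of the imaginary axis. By (T3), a dense set of points of $\partial\DD$ are therefore endpoints of arcs on which $|\bk|=1$.

Suppose the continuum contains an open arc of $\partial\DD$. Take two such arcs ending at different points of it, and join them to form a crosscut of $\DD$ avoiding $0$. Every $C_n$ has points on both sides of the crosscut, so meets it. But $|\bk|$ is bounded below on the crosscut, a contradiction.
\end{proof}

\subsection{Maps with the covering structure of the model}
We consider maps
\begin{equation}\label{eq:form}
f=v\cdot\bk\circ\varphi^{-1}:D\to\CC,\qquad D=\varphi(\DD),
\end{equation}
where $v\neq0$ and $\varphi:\DD\to\CC$ is univalent with $\varphi(0)=0$. By Proposition~\ref{prop:model}(a), $f$ is a covering over $\CC^*\setminus\{v\}$ and has only simple branching over $v$. So if $U\subset\CC^*$ is a simply connected domain, each component of $f^{-1}(U)$ is simply connected and is mapped onto $U$ properly with degree $1$ or $2$. The same is true of $f_0$.

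\begin{prop}\label{prop:basin}
Let $f$ be either $f_0$ or a map \eqref{eq:form} with $f'(0)=1$. Then $f''(0)\neq0$, and there is a conformal isomorphism $\psi:\HH\to B_f$ with $f\circ\psi=\psi\circ T$.
\end{prop}

\begin{proof}
Fix an attracting direction and a petal $P_0$ as in (F1). Let $P_{n+1}$ be the component of $f^{-1}(P_n)$ containing $P_n$. By the preceding remark, the immediate basin $B=\bigcup P_n\subset\CC^*$ is simply connected, and $f:B\to B$ is proper of degree at most $2$.

The hyperbolic distance between consecutive points of an orbit tends to $0$ in $P_0$, and hence in $B$. So $f$ is not an automorphism of $B$. The degree is therefore $2$, and $B$ contains the only critical value. It follows that there is just one attracting direction, that is, $f''(0)\neq0$.

Uniformize $B$ by $\HH$, with the Denjoy--Wolff point at $\infty$. After a real affine change of variable, $f$ becomes $\zeta\mapsto\alpha\zeta+\beta-1/\zeta$ with $\alpha>0$ and $\beta\in\RR$. An orbit satisfies $\zeta_n\to\infty$ and $|\zeta_{n+1}-\zeta_n|=o(\Im\zeta_n)$, so $\alpha=1$. If $\beta\neq0$, then $\zeta_n\sim n\beta$ and $\Im\zeta_n\to\infty$. This is impossible, because $\Im\zeta_{n+1}=(1+|\zeta_n|^{-2})\Im\zeta_n$ and $\sum n^{-2}<\infty$.
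\end{proof}

\begin{prop}\label{prop:univ}
Let $f$ and $\psi$ be as in Proposition~\ref{prop:basin}.

{\rm(a)} The map $f$ is renormalizable, and $\cP(f)=v_1\cdot\bk\circ\varphi_1^{-1}$ has the form \eqref{eq:form}. Here $\varphi_1\circ\ixp=\ixp\circ\chi$, where $\chi:\HH\to\CC$ satisfies
\begin{equation}\label{eq:chi}
\Psi_f\circ\chi=\psi\circ\Psi_T,\qquad\chi(u+1)=\chi(u)+1.
\end{equation}

{\rm(b)} For each sign there is $\zeta\in S$ with $\psi(T_\pm^n(\zeta))\to0$.
\end{prop}

\begin{proof}
By (F1), $\phi_f\circ\psi=\phi_T+b$ for some constant $b$. By (F3), $\chi=H_f^{-1}\circ(H_K+b)$ is defined on an upper half-plane and commutes with $u\mapsto u+1$. For $u$ in a small disk and $n$ large, the points $\Psi_f(\chi(u+n))$ and $\psi(\Psi_T(u+n))$ lie in the attracting petal and have the same Fatou coordinate. They are thus equal, and \eqref{eq:chi} holds on the whole half-plane by analytic continuation. In particular, $\psi(\Psi_T(u-n))\to0$ there. This proves (b) for $T_-$. The same argument in a lower half-plane proves it for $T_+$.

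Lemma~\ref{lem:back}, applied to $\sigma_n(u)=\psi(\Psi_T(u-n))$, extends $\chi$ and \eqref{eq:chi} to $\HH$. Since $\psi\circ\Psi_T$ is injective on $L\cap\HH$, the map $\chi$ is injective. It descends to a univalent map $\varphi_1$ of $\DD$ fixing $0$, and $h_f\circ\varphi_1=\ixp(b)\,\bk$. Proposition~\ref{prop:basin}, applied to $h_f/h_f'(0)$, gives $h_f''(0)\neq0$. All this holds for any choice of Fatou coordinates, in particular for the one defining $\cP(f)$.
\end{proof}

\section{The invariant class}

\subsection{Definition of $\cla$ and the invariance theorem}

\begin{defn}
The class $\clac$ consists of the maps \eqref{eq:form} with $f(z)=z+z^2+\cdots$. The class $\cla\subset\clac$ consists of those for which $D$ is a Jordan domain, that is, the interior of a Jordan curve in $\CC$.
\end{defn}

This is form (II$'$) of the definition in \cite{LY}. The equivalent form (II) has $\cP(f_0)$ in place of $\bk$; compare Proposition~\ref{prop:univ}. The maximality required in \cite{LY} is automatic. Indeed, the critical points of $f\in\cla$ accumulate at every point of $\partial D$, so $f$ cannot be continued across any of them.

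\begin{thm}\label{th:invariance}
If $f\in\cla$, then $f$ is renormalizable and $\cP(f)\in\cla$.
\end{thm}

This will follow from a statement about the basin.

\begin{thm}\label{th:jordan}
Let $f\in\clac$, and suppose that $D$ is bounded and $\partial D$ is locally connected. Then $B_f$ is a Jordan domain. More precisely:
\begin{itemize}
\item[(J)] $\psi$ extends to a continuous injection $\overline\HH\cup\{\infty\}\to\CC$, with $\psi(\infty)=0$ and $f(\psi(x))=\psi(T(x))$ for all real $x\neq0$.
\end{itemize}
\end{thm}

In particular, the dynamics on $\partial B_f$ is that of $T$ on $\RR\cup\{\infty\}$, which is conjugate to angle doubling. In view of Proposition~\ref{prop:univ}, the next lemma reduces Theorem~\ref{th:invariance} to Theorem~\ref{th:jordan}.

\begin{lem}\label{lem:reduce}
If $f\in\clac$ satisfies {\rm(J)}, then $\cP(f)\in\cla$.
\end{lem}

\begin{proof}
For $u\in L\cap\overline\HH$, the backward orbit $\psi(\Psi_T(u-n))$ lies in $\CC^*$, depends continuously on $u$, and tends to $0$ locally uniformly. By (F2), $\chi$ extends continuously to $L\cap\overline\HH$. The extension is injective, because $\Psi_f\circ\chi=\psi\circ\Psi_T$ is. By periodicity, $\chi$ extends to a continuous injection of $\overline\HH$. Hence $\varphi_1$ extends to a continuous injection $\overline\DD\to\CC$.
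\end{proof}

\subsection{The immediate basin in logarithmic coordinates}\label{sec:structure}
Let $f$ be any map in $\clac$. Choose analytic maps $\tl\varphi:\HH\to\CC$ and $\omega:\HH\to\HH$ with
$$\ixp\circ\tl\varphi=\varphi\circ\ixp,\qquad\ixp\circ\,\omega=\varphi^{-1}\circ\psi,$$
and put $\tl\psi=\tl\varphi\circ\omega$. Then $\ixp\circ\tl\psi=\psi$, and
\begin{equation}\label{eq:omega}
v\cdot\bk\circ\ixp\circ\,\omega=\psi\circ T.
\end{equation}
Let $\Delta=\HH\cap\DD$. The ray $i[2,\infty)$ is the union of the forward images of a compact segment. So $\psi(iy)$ tends to $0$ along the attracting direction as $y\to\infty$.

\begin{lem}\label{lem:bound}
On every bounded subset of $\HH$, the map $\psi$ is bounded away from $0$ and the map $\omega$ is bounded.
\end{lem}

\begin{proof}
Let $y\to0$. The points $\psi(iy)$ and $\psi(i/y)$ are distinct and have the same image under $f$, and the second tends to $0$. Since $f$ is injective near $0$, the first stays away from $0$. By Proposition~\ref{prop:model}(b), $\varphi^{-1}(\psi(iy))$ converges to a point of $\partial\DD$.

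Thus the curve $\gamma=\omega(i(0,\infty))$ runs from a real point to $+i\infty$ inside a vertical strip. Since $\psi$ is injective, the connected set $\omega(\HH)$ misses $\gamma+j$ for every integer $j\neq0$. Hence $\Re\omega$ is bounded.

Next let $\Gamma=\psi(i(0,2])$. As $\varphi^{-1}(\Gamma)$ is a slit ending on $\partial\DD$, the domain $D\setminus\Gamma$ is simply connected. It contains $0$ and omits $v=\psi(2i)$. So the local inverse $g$ of $f$ at $0$ extends to $D\setminus\Gamma$. The preimage of $i(0,2]$ under $T$ is the unit semicircle, and analytic continuation from the upper end of the imaginary axis gives
\begin{equation}\label{eq:g}
g(f(\psi(\zeta)))=\psi(\zeta)\quad\text{for }\zeta\in\HH,\ |\zeta|>1.
\end{equation}
For $\zeta\in\Delta$ it follows that $g(f(\psi(\zeta)))=\psi(-1/\zeta)\neq\psi(\zeta)$. But $g\circ f$ is the identity near $0$, so $\psi(\Delta)$ stays away from $0$.

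By (T2), every real point has a neighborhood in $\HH$ which some $T^n$ maps into $\Delta$. Since $f^n(0)=0$, the map $\psi$ is bounded away from $0$ on this neighborhood too, and hence on all bounded sets. This also bounds $\Im\omega$ on such sets.
\end{proof}

The arc $\tau=\psi(i[2,\infty))\cup\{0\}$ joins $v$ to $0$, and $f(\tau)\subset\tau$. Set
$$A=\CC\setminus\tau,\qquad\Omega=\ixp^{-1}(A).$$
Then $A$ is a punctured disk, and $\ixp:\Omega\to A$ is its universal covering.

\begin{lem}\label{lem:branches}
There are analytic maps $G_\pm:\Omega\to\Omega$ with
\begin{equation}\label{eq:G}
f\circ\ixp\circ\,G_\pm=\ixp,\qquad G_\pm\circ\tl\psi=\tl\psi\circ T_\pm\ \text{ on }S.
\end{equation}
They strictly contract the hyperbolic metric, and $\ixp\circ\,G_\pm^n\to0$ locally uniformly.
\end{lem}

\begin{proof}
The map $f:f^{-1}(A)\to A$ is a covering, and $f^{-1}(A)\subset A$. Lift $\ixp:\Omega\to A$ first through $f$ and then through $\ixp$, choosing the lifts so that the second identity holds at one point. It then holds on all of $S$. The maps $G_\pm$ omit the point $\tl\psi(i)\in\Omega$, so they are strict contractions by the Schwarz Lemma. The last claim follows from Proposition~\ref{prop:univ}(b) and Lemma~\ref{lem:back}.
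\end{proof}

\subsection{The immediate basin is a Jordan domain}\label{sec:jordan}
For $x\in\RR$ let $I(x)$ be the cluster set of $\tl\psi$ at $x$, that is, the set of all limit points of $\tl\psi(\zeta)$ as $\zeta\to x$ in $\HH$.

\begin{prop}\label{prop:cluster}
Suppose that $\tl\varphi(u)-u$ is bounded on $\HH$. Then each $I(x)$ is a compact subset of $\Omega$, and:
\begin{enumerate}
\item $I(x)$ is either a point, or the image of $I(0)$ under a finite composition of the maps $G_\pm$;
\item $\psi(\zeta)\to0$ as $\zeta\to\infty$ in $\HH$;
\item $\omega(\zeta)$ tends to a real number $t$ as $\zeta\to0$ in $\HH$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bound}, $\tl\psi(\Delta)$ is bounded. Its closure misses $\ixp^{-1}(\tau)$, because $\psi$ is a homeomorphism onto $B_f$ and $\overline\Delta$ misses $i[2,\infty)$. So $\tl\psi(\Delta)$ lies in a closed hyperbolic disk $C\subset\Omega$. On $C$ both maps $G_\pm$ contract by a factor $\lambda<1$. We have $I(x)\subset C$ for $x\in(-1,1)$. By \eqref{eq:G} and (T2), every $I(x)$ is a compact subset of $\Omega$, and
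$$I(T_\pm(x))=G_\pm(I(x)).$$

If the orbit of $x$ hits $0$, this gives the second alternative in (1). Otherwise the orbit visits $(-1,1)$ infinitely often. The hyperbolic diameter of $I(x)$ is then at most $\lambda^j\diam C$ for every $j$, so $I(x)$ is a point.

By (T2), $I(x)\subset G_\pm^n(C)$, where $n\to\infty$ as $x\to\pm\infty$. By Lemma~\ref{lem:branches}, the boundary values of $\psi$ tend to $0$ as $x\to\pm\infty$. The hypothesis implies that $D$ is bounded, so $\psi$ is the Poisson integral of its boundary values. This proves (2).

By (2) and \eqref{eq:omega}, $\bk(\ixp\omega(\zeta))\to0$ as $\zeta\to0$. Proposition~\ref{prop:model}(b), applied to the sets $\ixp\omega(\frac1n\Delta)$, shows that $\ixp\omega(\zeta)$ converges to a point of $\partial\DD$. As the half-disks $\frac1n\Delta$ are connected, (3) follows.
\end{proof}

\begin{prop}\label{prop:inj}
If $\tl\varphi(u)-u$ is bounded and $I(0)$ is a point, then {\rm(J)} holds.
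\end{prop}

\begin{proof}
By Proposition~\ref{prop:cluster}, $\psi$ extends continuously to $\overline\HH\cup\{\infty\}$, with $\psi(\infty)=0$ and $\psi(0)\in\partial D$. For real $x\neq0$, \eqref{eq:G} shows that $\psi(x)\in f^{-1}(A)$ and $f(\psi(x))=\psi(T(x))$. In particular, such a point $\psi(x)$ lies in $D\setminus\{0\}$ and is not critical. Boundary points are mapped to $\partial B_f$, so it remains to prove injectivity on $\RR\cup\{\infty\}$.

Suppose $\psi(x)=\psi(x')$ with $x\neq x'$. By the above, neither point is $0$ or $\infty$. Moreover $T(x)\neq T(x')$. Otherwise $x'=-1/x$, and for $\zeta\in\HH$ near $x$ the map $f$ would identify the distinct points $\psi(\zeta)$ and $\psi(-1/\zeta)$, although it is injective near $\psi(x)$. By induction, the orbits of $x$ and $x'$ never hit $0$.

Let $\sigma\subset\overline\HH$ be the closed semicircle joining $x$ to $x'$, and let $U$ be the interior of the Jordan curve $\psi(\sigma)$. All the curves $f^n(\partial U)=\psi(T^n(\sigma))$ lie in $D$. Since $D\subset\CC$ is simply connected, the Maximum Principle shows inductively that $f^n$ is defined on $\overline U$ and $f^n(\overline U)\subset D$.

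On the other hand, $U$ meets $B_f$, so it contains the image of one of the two components of $\HH\setminus\sigma$. By (T3), the boundary of this component contains a real point $y$ with $T^n(y)=0$ for some $n$. Then $\psi(y)\in\overline U$ and $f^n(\psi(y))=\psi(0)\notin D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jordan}]
By Carath\'eodory's Theorem, $\varphi$ extends continuously to $\overline\DD$. So $\tl\varphi(u)-u$ is a continuous function of $\ixp(u)\in\overline\DD$, and is bounded. By Proposition~\ref{prop:cluster}(3), $I(0)=\{\tl\varphi(t)\}$. Now apply Proposition~\ref{prop:inj}.
\end{proof}

This completes the proof of Theorem~\ref{th:invariance}.

\subsection{The fixed point}\label{sec:fixed}
We use the work of Inou and Shishikura only to define $f_*$.

\begin{thm}[\cite{IS}]
The germs $\cP^n(f_0)$ converge, uniformly on a neighborhood of $0$, to a germ $f_*(z)=z+z^2+\cdots$ with $\cP(f_*)=f_*$.
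\end{thm}

We will prove:

\begin{thm}\label{th:fixed}
If $f\in\clac$ and $\cP(f)=f$ as germs, then $f\in\cla$.
\end{thm}

\begin{cor}\label{cor:fstar}
The germ $f_*$ extends to a map in $\cla$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:univ}, for $n\geq1$ the map $\cP^n(f_0)$ is linearly conjugate to $\bk\circ s_n^{-1}/\bk'(0)$, where $s_n(z)=z+O(z^2)$ is univalent on $\DD$. A subsequence of $(s_n)$ converges to a univalent map $s$. By Proposition~\ref{prop:basin}, $\bk\circ s^{-1}/\bk'(0)$ has a non-zero quadratic coefficient. So the conjugating factors have a non-zero limit along the subsequence, and $f_*\in\clac$. Theorem~\ref{th:fixed} applies.
\end{proof}

We will check the two hypotheses of Proposition~\ref{prop:inj}. This needs one more property of the model.

\begin{lem}\label{lem:stolz}
For every $a\in\CC$, the set $H_K^{-1}(a+\ZZ)\subset\HH$ accumulates non-tangentially at every real point.
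\end{lem}

\begin{proof}
The set is periodic and $\Psi_T$ is conformal on $L$. So it suffices to prove the same for the completely invariant set $Y=\phi_T^{-1}(a+\ZZ)$. Forward orbits tend to $\infty$ in the vertical direction, and pulling them back settles the case of a point $x$ whose orbit hits $0$.

Otherwise $T^n(x)\in(-1,1)$ for infinitely many $n$. For these $n$, the branch $g_n$ of $T^{-n}$ sending $T^n(x)$ to $x$ is univalent and real-symmetric on $\{|\zeta|<2\}$. By (T1) there is $\zeta\in Y$ with $|\zeta|\leq1$. The Koebe Distortion Theorem gives
$$|g_n(\zeta)-x|\leq c\,|g_n(\zeta)-g_n(\bar\zeta)|=2c\,\Im g_n(\zeta),$$
with $c$ independent of $n$. The points $g_n(\zeta)\in Y$ thus lie in a fixed Stolz angle at $x$. Their heights are at most $\Im\zeta$. They leave every compact subset of $\HH$, since $\phi_T(g_n(\zeta))=\phi_T(\zeta)-n$. Hence they tend to $x$.
\end{proof}

For $f\in\clac$ put $\eta=\omega\circ\Psi_T:\HH\to\HH$. By \eqref{eq:chi},
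\begin{equation}\label{eq:eta}
\Psi_f\circ\chi=\varphi\circ\ixp\circ\,\eta.
\end{equation}

\begin{lem}\label{lem:trap}
For all sufficiently small $y>0$, the map $\eta$ sends $\{\Im u\geq y\}$ into itself.
\end{lem}

\begin{proof}
By the Herglotz formula, $q(x,y)=\Im\eta(x+iy)/y$ is non-increasing in $y$. Suppose that for some $x$ it stays bounded as $y\to0$. The Julia--Carath\'eodory Theorem \cite[Chapter 4]{Po} then gives $\xi\in\RR$ and $\alpha>0$ with
$$\eta(x+w)=\xi+\alpha w+o(|w|)\quad\text{as $w\to0$ non-tangentially.}$$
By Rouch\'e's Theorem, $\eta(\HH)$ contains the part near $\xi$ of every Stolz angle at $\xi$. By Lemma~\ref{lem:stolz}, $v\cdot\bk\circ\ixp$ takes every non-zero value on $\eta(\HH)$. But by \eqref{eq:omega} these values lie in $B_f\neq\CC^*$. So $q(x,y)\to\infty$ as $y\to0$, for every $x$.

As $x\to\pm\infty$, we have $\Psi_f(\chi(x+i))\to0$, and so $q(x,1)\to\infty$ by \eqref{eq:eta}. Thus the open sets $\{x:q(x,y)>1\}$ increase to $\RR$ as $y$ decreases to $0$, and have bounded complement for $y\leq1$. By compactness they equal $\RR$ for small $y$. The positive harmonic function $\Im\eta$ is then at least $y$ on the line $\{\Im u=y\}$, and hence also above it.
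\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
First, the germ of $f$ determines $v$ and $\varphi$. Indeed, the local inverse $g$ continues along every path in $\CC^*\setminus\{v\}$, while by \eqref{eq:g} it has a branch point at $v$. This determines $v$, and $\varphi=g\circ(v\bk)$ near $0$. Hence $\varphi_1=\varphi$, and we may take $\tl\varphi=\chi$.

Lemma~\ref{lem:back}, applied to $\ixp\circ\,G_-^n$, gives an analytic $\Phi:\Omega\to\CC$ with $\Psi_f(\Phi-n)=\ixp\circ\,G_-^n$ for $n\geq0$. By \eqref{eq:chi}, \eqref{eq:G} and the uniqueness in (F2),
\begin{equation}\label{eq:self}
\chi=\Phi\circ\tl\psi\circ\Psi_T=\Phi\circ\chi\circ\eta\quad\text{on }L\cap\HH.
\end{equation}

\medskip\noindent
{\it Step 1: $\chi(u)-u$ is bounded.}
Fix a square $R=\{a\leq\Re u\leq a+1,\ 0<\Im u\leq1\}$ with closure in $L$. The set $\Psi_T(R)$ is bounded and stays away from the imaginary axis. By Lemma~\ref{lem:bound}, $\eta(R)$ is bounded, and the closure of $\psi(\Psi_T(R))=\ixp\chi(\eta(R))$ misses $\tau$.

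Since $\Psi_f\circ\Phi=\ixp$, (F3) shows that $\Im\Phi$ is bounded on $\Omega\cap\{\Im w<M\}$ for every $M$. By the gradient estimate for harmonic functions, $|\Phi'|\leq1/2$ on some lower half-plane $\Pi$, and $\Phi'$ is bounded on $Z+\ZZ$ for every compact $Z\subset\Omega$. Take for $Z$ a closed hyperbolic disk which meets $\Pi$ and is so large that $\chi(\eta(R))\subset\Pi\cup(Z+\ZZ)$. Integrating $\Phi'$, we get
$$|\Phi(w)|\leq\tfrac12|w|+c_1\quad\text{for }w\in\chi(\eta(R)).$$

Let $m(y)=\sup\{|\chi(u)-u|:\Im u\geq y\}$, with $y$ small. Since $\chi(u)-u$ is an analytic function of $\ixp(u)\in\DD$, the supremum is finite and is attained at some $u\in R$ with $\Im u=y$. By Lemma~\ref{lem:trap}, $|\chi(\eta(u))|\leq m(y)+|\eta(u)|$. Now \eqref{eq:self} gives $m(y)\leq\frac12m(y)+c_2$, with $c_2$ independent of $y$. So $m(y)\leq2c_2$.

\medskip\noindent
{\it Step 2: $I(0)$ is a point.}
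Proposition~\ref{prop:cluster} now applies. By its part (3), $I(0)$ lies in the cluster set of $\chi$ at $t$, and $\ixp(I(0))\subset\partial D$. Choose $j\in\ZZ$ with $t-j\in L$, and put $x=\Psi_T(t-j)$. By \eqref{eq:self}, $I(0)\subset\Phi(I(x))+j$. If $I(x)$ is a point, we are done. Otherwise $I(x)=G(I(0))$, where $G$ is a composition of $n\geq0$ of the maps $G_\pm$. The map $\nu=\Phi\circ G+j$ then satisfies
\begin{equation}\label{eq:nu}
I(0)\subset\nu(I(0)),\qquad\Psi_f(\nu+n-j)=\ixp\ \text{ on }\Omega.
\end{equation}

Take $y$ as in Lemma~\ref{lem:trap}, so small that $N=\varphi(\{|z|\leq e^{-2\pi y}\})$ contains $\tau$. Then $X=\ixp^{-1}(\CC\setminus N)$ is a simply connected subdomain of $\Omega$ containing $I(0)$. By \eqref{eq:eta} and Lemma~\ref{lem:trap}, $\Psi_f(\ixp^{-1}(N))\subset N$. So \eqref{eq:nu} gives $\nu(X)\subset X$. Also $\Im\nu$ is bounded on $X$, by \eqref{eq:nu} and (F3), so $\nu(X)\neq X$. Hence $\nu$ strictly decreases hyperbolic distances in $X$. The compact set $I(0)\subset\nu(I(0))$ must therefore be a point.

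\medskip
By Proposition~\ref{prop:inj} and Lemma~\ref{lem:reduce}, $f=\cP(f)\in\cla$.
\end{proof}

\end{document}
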